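\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\arraystretch}{1.35}

\title[Products in $v_1$-periodic homotopy]{Products in $\R$-motivic and
$C_2$-equivariant $v_1$-periodic homotopy}
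\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the ring structure of $\R$-motivic $v_1$-periodic homotopy.
We extend the computation to the connective $C_2$-equivariant theory, where we
find all groups, products, restrictions, and transfers.
We also carry out the $C_2$-effective spectral sequence and the $\R$-motivic
Adams spectral sequence for these theories.
\end{abstract}

\maketitle

\section{Introduction}

The $v_1$-periodic part of the classical stable stems is known as a ring, and
not only as a graded group. Its $\R$-motivic counterpart is considerably larger.
Belmont, Isaksen, and Kong \cite{BIK} study it at the prime $2$ by means of the
fiber sequence
\[
\Sigma^{-1}\ko \xrightarrow{\ \iota\ } L \xrightarrow{\ p\ } \ko
\xrightarrow{\ \theta\ } \ko, \qquad \theta=\psi^3-1,
\]
where $\ko$ is very effective Hermitian $K$-theory. Their main result is the
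$E_\infty$-page of the effective spectral sequence for $L$, together with a list
of hidden extensions by $\rho$, $\eta$, and $\h=2-\rho\eta$.

We strengthen this result in two ways. We determine all products in the homotopy
of $L$, with no filtration. We then do the same for the $C_2$-equivariant Betti
realization $L_{C_2}$, whose homotopy extends into negative coweights.

The ring $R=\pi_{*,*}\ko$ is known. Its generators
$\rho,\eta,\mu,u,\alpha,t,e,\beta$ are listed in Table \ref{tab:ko}, and the
action of $\theta$ is given in Lemma \ref{lem:theta}. Write
$\kappa(z)=\iota(\frac12\theta z)$ when $z$ lies in a torsion free degree, and let
$V=\F_2\{1,\rho,\eta,\rho\eta\}$.

\begin{theorem}\label{thm:motivic}
Let $y$ range over the monomials $\beta^it^m$ with $i,m\geq0$. The elements
$\h t^m$, $ut^m$, and $\mu y$ of $R$ have lifts $u_{2m}$, $u_{2m+1}$, and $\mu_y$
to $\pi_{*,*}L$, with $u_0=\h$ and with $\mu_1$ written $\mu$, such that
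\[
\pi_{*,*}L=\iota(R/\theta R)\ \oplus\ \frac{\Z[\rho,\eta]}{\h\rho,\ \h\eta}\
\oplus\ \bigoplus_{k>0}\Z\{u_k\}\ \oplus\ \bigoplus_y V\{\mu_y,\ \mu\mu_y\}.
\]
All products are determined by the rule $\iota z\cdot a=\iota(z\cdot p(a))$ and the
relations
\begin{align*}
\mu_y\mu_{y'}&=\mu\mu_{yy'}, & u_ku_l&=2u_{k+l}, & \rho u_k&=\eta u_{2m}=0,\\
\rho^2\mu_y&=\kappa(uy), & \eta^2\mu_y&=\kappa(\alpha y), &
\mu^2\mu_y&=\kappa(ey),\\
\eta u_{2m+1}&=\rho\mu\mu_{t^m}, & u_{2m}\mu_y&=\rho\eta\mu_{yt^m}, &
u_{2m+1}\mu_y&=\kappa(\eta^2yt^{m+1}).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:equivariant}
The $RO(C_2)$-graded homotopy Green functor of $L_{C_2}$ is as follows.
The groups are given in Table \ref{tab:groups}.
All products are determined by Proposition \ref{prop:iota-products} and
Table \ref{tab:relations}.
The restrictions and transfers are given in Proposition \ref{prop:mackey}.
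\end{theorem}

We also find all differentials in the $C_2$-effective spectral sequence for
$L_{C_2}$ (Theorem \ref{thm:effective}) and in the $\R$-motivic Adams spectral
sequence for $L$ (Theorem \ref{thm:adams}). These results solve Problems 1.4 and
1.2 of \cite{BIK}. Theorem \ref{thm:local} gives the homotopy ring of the
$\R$-motivic $K(1)$-local sphere, which is the computation over $\R$ requested in
Problem 1.5.

\subsection{Negative coweights}
In classical, $\R$-motivic, and Borel equivariant $v_1$-periodic homotopy, the
product of two image-of-$J$ classes is zero. This fails for $L_{C_2}$. Its homotopy
contains cyclic groups in coweights $-6,-10,-14,\ldots$ that vanish after Borel
completion, and products of image-of-$J$ classes take values in these groups.
Formula \eqref{eq:linking} computes these products. In particular, in every stem
$4n-1>0$, a generator of the image of $J$ lifts to an element of
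$\pi_{*,*}L_{C_2}$ with non-zero square (Corollary \ref{cor:square}).

\subsection{Earlier work}
The closest result is Balderrama's computation \cite{Bal} of the Green functor of
the $C_2$-equivariant $K(1)$-local sphere, which is periodic and Borel complete.
We borrow from him the grading, the names $\omega_i$ and $\eta_i$, and the idea of
fixing generators by James periodicity and Adams periodicity. The relations in
Table \ref{tab:relations} and Theorem \ref{thm:motivic} are lifts of relations in
his ring. That ring does not see the groups described in the previous paragraph,
so we construct generators and prove relations directly in $L_{C_2}$.

The additive structure of $L_{C_2}$ is closely related to the $J$-theory of stunted
projective spaces \cite{Mah}. The homotopy of $\ko$ and of $\ko_{C_2}$ is due to
Hill \cite{Hill} and to Guillou--Hill--Isaksen--Ravenel \cite{GHIR}, and Kong
\cite{Kong} computed the $C_2$-effective spectral sequence for $\ko_{C_2}$. Our
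passage from motivic to equivariant homotopy follows Behrens--Shah \cite{BS}.
Balderrama--Ormsby--Quigley \cite{BOQ} identified the motivic $K(1)$-local sphere
as a spectrum. For other base fields, see Kong--Quigley \cite{KQ} and
Bachmann--Burklund--Xu \cite{BBX}.

\subsection{Future directions}
We work only over $\R$, and we do not address the following problems.

\begin{problem}
Determine the ring $\pi_{*,*}L$ over an arbitrary field.
\end{problem}

\begin{problem}
Carry out the $\R$-motivic Adams spectral sequence for the fiber $j$ of
$\ko\to\Sigma^{4,2}\mathrm{ksp}$, as Bruner and Rognes \cite{BR} did classically.
Our argument for $L$ uses that $\theta$ is zero in homology, so it does not apply
to $j$.
\end{problem}

\subsection{Outline}
Section \ref{sec:background} puts the homotopy of $\ko$ and $\ko_{C_2}$ into a form
in which $\theta$ is known exactly. Section \ref{sec:equivariant} proves
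Theorem \ref{thm:equivariant}, and Section \ref{sec:motivic} deduces the motivic
results. Sections \ref{sec:effective} and \ref{sec:adams} treat the two spectral
sequences.

\subsection{Notation}
\begin{itemize}
\item Spectra are $2$-completed, and $\Z$ denotes the $2$-adic integers. We do not
complete again after inverting a homotopy element. The effective covers $f_n$ and
slices $s_n$ are formed before completion, as in \cite{BIK}.
\item $v(n)$ is the $2$-adic valuation, and $q_n=9^n-1$. Thus $v(q_n)=v(n)+3$ for
every non-zero integer $n$.
\item $\phi(s)$ is the number of integers $0\leq k<s$ congruent to $0$, $1$, $2$,
or $4$ modulo $8$.
\item $\pi_{s,c}$ is the homotopy group in stem $s$ and \emph{coweight} $c$. The
weight is $w=s-c$. Equivariantly, this is degree $c+w\sigma$, where $\sigma$ is the
sign representation. Beware that \cite{BIK} indexes by $(s,w)$. Products commute up
to $(-1)^{cc'}(1-\h)^{ww'}$.
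\item $GW=\Z\{1,\h\}$ is identified, by rank and signature, with the ring of pairs
$(a,b)$ such that $a\equiv b \bmod 2$. Then $\h=(2,0)$ and $\rho\eta=(0,2)$.
\item $X_{C_2}$ is the equivariant realization of an $\R$-motivic spectrum $X$. Its
underlying spectrum is $X^\tp$, and its Borel completion (equivalently, its
$\rho$-completion) is $X^h$.
\item The effective filtration is indexed by slices, so $d_r$ raises it by $r$.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{The homotopy of $\ko$}
Modulo torsion, $\pi_*\ko^\tp$ is a subring of $\Z[v_1^2]$. Realizing and then
setting $v_1^2=1$ defines a ring map $\rk:R\to\Z$. We call an element \emph{real}
if its coweight is divisible by $4$ and its rank is zero.

\begin{table}[H]
\caption{Generators for $R=\pi_{*,*}\ko$}\label{tab:ko}
\begin{tabular}{l|cccccccc}
\hline
 & $\rho$ & $\eta$ & $\mu$ & $u$ & $\alpha$ & $t$ & $e$ & $\beta$\\
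\hline
$(s,c)$ & $(-1,0)$ & $(1,0)$ & $(1,1)$ & $(0,2)$ & $(4,2)$ & $(0,4)$ & $(4,4)$ & $(8,4)$\\
name in \cite{BIK} & $\rho$ & $h_1$ & $\tau h_1$ & $2\tau^2$ & $2v_1^2$ & $\tau^4$ &
$2\tau^2v_1^2$ & $v_1^4$\\
effective filtration & 0&1&1&0&2&0&2&4\\
Adams filtration & 0&1&1&1&3&0&3&4\\
$\rk$ & 0&0&0&2&2&1&2&1\\
$\Phi$ & 1&2&0&0&0&1&8&16\\
\hline
\end{tabular}
\end{table}

Let $B=R[t^{-1}]$ and $x=\beta t^{-1}$. From now on, $y$ denotes a monomial $x^it^m$
with $i\geq0$ and $m$ arbitrary. It has degree $(8i,4m)$. Define $e_s\in B_{s,0}$ by
$e_s=\rho^{-s}$ for $s<0$, by
\[
(e_0,\ldots,e_7)=(1,\ \eta,\ \eta^2,\ \eta^3,\ et^{-1},\ \rho^3x,\ \rho^2x,\ \rho x),
\]
and by $e_{s+8}=xe_s$ for $s\geq0$.

\begin{proposition}\label{prop:ko}
We have $R[\rho^{-1}]=\Z[\rho^{\pm1},t]$. Let $\Phi:B\to\Z$ be the ring map that
inverts $\rho$ and sets $\rho=t=1$. The generators can be chosen to have the values
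in Table \ref{tab:ko}, and then the following hold.
\begin{enumerate}
\item In coweights congruent to $1$, $2$, and $3$ modulo $4$, the ring $B$ is
\[
\bigoplus_yV\{\mu y\},\qquad
\bigoplus_y\bigl(V\{\mu^2y\}\oplus\Z\{uy,\alpha y\}\bigr),\qquad 0.
\]
There are relations $\eta u=\rho\mu^2$ and $\rho\alpha=\eta\mu^2$.
\item $B_{s,4j}$ is generated over $GW$ by $e_st^j$, and $\Phi(e_s)=2^{\phi(s)}$.
It is free over $GW$ if $s=4n\geq0$, and it is $GW/\h=\Z$ otherwise. The pair
$(\rk,\Phi)$ is injective on it.
\item $R$ is a subring of $B$. In (1), it consists of the summands with $m\geq i$.
In coweight $4j\geq0$, it equals $B$ for $s\leq8j$, and it is
$\Z\{\eta^{s-8j}\beta^j\}$ for $s>8j$. It vanishes in negative coweights.
\item A non-zero real element $z$ of $R$ has effective filtration $v(\Phi z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
This is a restatement of \cite[Theorem 4.3 and Proposition 4.5]{BIK}. The hidden
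extension $\h\mu=\rho\eta\mu$ gives $2\mu=0$. The two relations in (1) are hidden
extensions with values in groups of order $2$.

In coweights divisible by $4$, the $E_\infty$-page is spanned by the classes
$\tau^{4m}v_1^{4i}$ and $2\tau^2v_1^2\cdot\tau^{4m}v_1^{4i}$ of infinite order, and
by the multiples of $\tau^{4m}v_1^{4i}$ by monomials in $\rho$ and $h_1$, subject to
$\tau^4h_1^4=\rho^4v_1^4$. Inverting $\rho$ yields $\F_2[\rho^{\pm1},h_1,\tau^4]$ and
is injective on the torsion classes. Since $2=\rho\eta$ after inverting $\rho$, this
gives $R[\rho^{-1}]$, part (4), and the injectivity in (2). The hidden $\rho$
extension from $2\tau^2v_1^2$ to $\tau^4h_1^3$ gives $v(\Phi e)=3$. Every pair of odd
numbers is a unit of $GW$, so the generators can be scaled to have the stated
values. The rest of (2) and (3) follows by listing the monomials in each degree.
\end{proof}

Products not mentioned above are determined by $\rk$ and $\Phi$, or vanish for
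degree reasons. Two choices remain. We may multiply $\mu$ by $1+\rho\eta$. We may
also reverse the sign of $v_1^2$ in the definition of $\rk$, which replaces $\alpha$
by $-\alpha$ and $e$ by $(-1,1)e$. Both choices will be fixed in
Section \ref{sec:equivariant}.

\subsection{The Adams operation}
The operation $\psi^3$ is an $E_\infty$-map, and
$\psi^3(\beta)=9(1+\h)^2\beta=(81,9)\beta$ \cite[Theorem 3.1]{BH}. It realizes to the
classical operation \cite[Theorem 2.3]{BIK}. Hence $L$ is an $E_\infty$-ring, $p$ is
a ring map, and $\iota z\cdot a=\iota(z\cdot p(a))$.

\begin{lemma}\label{lem:theta}
On $B_{s,4j}$, the map $\theta$ is multiplication by $(q_n,q_j)\in GW$ if
$s=4n\geq0$, and by $q_j$ otherwise. For $y=x^it^m$, it multiplies $uy$ by $q_{2i}$
and $\alpha y$ by $q_{2i+1}$. It is zero on the torsion of $B$.
\end{lemma}

\begin{proof}
By realization, $\rk\psi^3=9^n\rk$ in stem $4n$. Since $\rho^8\beta=16t$ in
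$R[\rho^{-1}]$, we have $\Phi\psi^3=9^j\Phi$ in coweight $4j$. This settles the
torsion free degrees. It also shows that $\psi^3y\equiv y \bmod 4$. Finally, $\rho$,
$\eta$, and $\mu$ come from the sphere, and $2\mu=0$.
\end{proof}

We will use the following form of the standard $3\times3$ lemma three times
(compare \cite[Lemma 4.6]{May}).

\begin{lemma}\label{lem:3x3}
Let $\theta$ be a self-map of a cofiber sequence $X'\to X\to X''$, with fibers
$Y'\to Y\to Y''$. Suppose that $a\in\pi_{*,*}X$, and that $\theta a$ is the image of
$b\in\pi_{*,*}X'$. Then the image of $a$ in $X''$ lifts to an element of
$\pi_{*,*}Y''$ whose boundary in $Y'$ is $\pm\iota b$. The sign depends only on
conventions.
\end{lemma}

\subsection{Comparison between motivic and equivariant homotopy}
For every $C_2$-spectrum, the cofiber sequence of $\rho$ gives an exact sequence
\begin{equation}\label{eq:rho}
\pi_{s+1,c}\xrightarrow{\rho}\pi_{s,c}\xrightarrow{\res}\pi_s^\tp
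\xrightarrow{\tr}\pi_{s,c-1}\xrightarrow{\rho}\pi_{s-1,c-1}.
\end{equation}
For a ring spectrum, we also have $\tr(a\cdot\res b)=\tr(a)b$ and $\tr\res b=\h b$.

\begin{lemma}\label{lem:MV}
Let $X$ be $f_n\ko$ or $s_n\ko$, and let $M=\pi_{*,*}X$. There is a long exact
sequence, natural in $X$ and compatible with $\psi^3$,
\[
\cdots\to\pi_{*,*}X_{C_2}\to M[t^{-1}]\oplus M[\rho^{-1}]\to M[t^{-1},\rho^{-1}]
\xrightarrow{\partial}\pi_{*-1,*-1}X_{C_2}\to\cdots.
\]
Moreover, $\ko^h=\ko_{C_2}[t^{-1}]$ and $\pi_{*,*}\ko^h=B$.
\end{lemma}

\begin{proof}
The element $t$ restricts to $1$, so it acts invertibly on $X_{C_2}/\rho$. Therefore
$X_{C_2}$ is the pullback of $X_{C_2}[t^{-1}]$ and $X_{C_2}[\rho^{-1}]$ over
$X_{C_2}[t^{-1},\rho^{-1}]$. The operation $\psi^3$ acts on this square because
$\psi^3t$ is a unit multiple of $t$. We must show that realization is an isomorphism
on homotopy after inverting $\rho$ or $t$.

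The homotopy of $X/\rho$ is the homotopy of the $\CC$-motivic spectrum $X^\CC$. It
vanishes in stems below $-1$, and after inverting $t$ it agrees with
$\pi_{*,*}(X_{C_2}/\rho)=\pi_*X^\tp[\tau^{\pm1}]$. For $\ko$, this is
\cite[Proposition 2.9 and Theorem 3.3]{BIK}. It holds for the slices by inspection,
and hence for the covers.

By Bachmann's theorem \cite{Bac}, realization is an isomorphism on the homotopy of
$X/2^k$ after inverting $\rho$. On both sides, $\rho$ is bijective below a stem that
is independent of $k$. So realization is an isomorphism below that stem for every
$X/2^k$, and then for $X$. This handles $X[\rho^{-1}]$. After inverting $t$, we have
isomorphisms for $X/\rho$, hence for $X/\rho^\infty$, and hence for $X$.

Finally, $B$ is finitely generated in each degree and has no non-zero infinitely
$\rho$-divisible elements. Thus $\ko_{C_2}[t^{-1}]$ is $\rho$-complete.
\end{proof}

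\subsection{The homotopy of $\ko_{C_2}$}
Let $B^+\subset B$ consist of all elements of non-negative coweight, and of those
elements of negative coweight on which $\Phi$ vanishes. Let
$\gamma_{s,j}=\partial(\rho^{-s}t^j)$, in degree $(s-1,4j-1)$. The next result
recovers the computation of \cite{GHIR} in the form that we need.

\begin{proposition}\label{prop:koC2}
The element $\gamma_{s,j}$ is zero for $j\geq0$, and
\[
\pi_{*,*}\ko_{C_2}=B^+\oplus\bigoplus_{s>0,\ j<0}\Z/2^{\phi(s)}\{\gamma_{s,j}\}.
\]
We have $\theta\gamma_{s,j}=q_j\gamma_{s,j}$. Products are computed in $B$, with the
following exceptions.
\begin{enumerate}
\item $z\gamma_{s,j}=\Phi(z)\gamma_{s+s',j+j'}$ if $z$ has degree $(s',4j')$. All
other products with $\gamma_{s,j}$ vanish.
\item Each of $\mu y\cdot uy'$, $\mu y\cdot\mu^2y'$, and $\mu y\cdot\alpha y'$ is the
element of order $2$ in its degree if its coweight is at most $-5$.
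\end{enumerate}
\end{proposition}

\begin{proof}
Everything except (2) follows from Lemma \ref{lem:MV} and the linearity of
$\partial$. In coweight $4j<0$, the ring $B^+$ is spanned by the elements
$\h e_{4n}t^j$, so the image of restriction is $2\pi_*\ko^\tp$. By \eqref{eq:rho},
every generator of a non-zero group $\pi_s\ko^\tp$ has non-zero transfer in coweight
$4j-1$. Also by \eqref{eq:rho}, the elements $uy'$ and $\rho\mu y$ are transfers of
powers of the Bott class. It follows that $\mu y\cdot uy'$,
$\rho\mu y\cdot\mu^2y'$, and $\rho\mu y\cdot\alpha y'$ are transfers of generators.
So the three products are non-zero, and they are killed by $2$.
\end{proof}

Restriction kills $\rho$ and $\gamma_{s,j}$, sends $\eta$ and $\mu$ to $\eta$, and is
given by $\rk$ in stems divisible by $4$. The transfer of a generator of
$\pi_s\ko^\tp$ generates the kernel of $\rho$ in its degree. That kernel is $0$,
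$\F_2$, or $\Z$, and $\res\tr=2$ in the last case. This determines all transfers.

\section{The homotopy of $L_{C_2}$}\label{sec:equivariant}

Let $K$ be the kernel of $\theta$ on $B$. There is a short exact sequence
\begin{equation}\label{eq:borel}
0\to\iota(B/\theta B)\to\pi_{*,*}L^h\to K\to0.
\end{equation}
Write $\bar a\in K$ for the image of $a\in\pi_{*,*}L_{C_2}$, and let $I$ be the ideal
of elements with $\bar a=0$. We first describe $I$, and then we lift $K$.

\subsection{The ideal $I$}

\begin{proposition}\label{prop:I}
The map $\pi_{*,*}L_{C_2}\to\pi_{*,*}L^h$ is bijective except in coweights $4j-1$ and
$4j-2$ with $j<0$. In coweight $4j-1$, it is injective, and its image consists of the
elements $\iota z$ such that $q_j$ divides $\Phi z$. In coweight $4j-2$, it is
surjective, and its kernel in stem $s-2$ is cyclic of order
$2^{\min(\phi(s),\,v(j)+3)}$ on $\iota\gamma_{s,j}$.
\end{proposition}

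\begin{proof}
By Lemma \ref{lem:MV}, the cofiber $T$ of $\ko_{C_2}\to\ko^h$ has homotopy
$\Z[\rho^{\pm1}]\{t^j:j<0\}$, and $\theta$ multiplies $t^j$ by $q_j$. So the cofiber
of $L_{C_2}\to L^h$ has homotopy $\Z/q_j$ in each degree $(s,4j-1)$ with $j<0$, and
nothing else. The element $\iota z$ maps to $\Phi z$ modulo $q_j$. The kernel in
coweight $4j-2$ is the image of $\iota$, which is given by
Proposition \ref{prop:koC2}.
\end{proof}

We use Proposition \ref{prop:I} to name elements. Thus $I$ consists of the elements
$\iota z$, where either $z\in\pi_{*,*}\ko_{C_2}$, or $z\in B_{s,4j}$ with $j<0$ and
$q_j\mid\Phi z$. An element of the second kind need not map to zero under $p$.

\begin{proposition}\label{prop:iota-products}
Let $a\in\pi_{*,*}L_{C_2}$.
\begin{enumerate}
\item If $z\in\pi_{*,*}\ko_{C_2}$, then $\iota z\cdot a=\iota(z\cdot p(a))$.
\item Let $z\in B_{s,4j}$ with $j<0$ and $q_j\mid\Phi z$. For a suitable choice of the
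sign of $\partial$, we have $p(\iota z)=(\Phi z/q_j)\gamma_{s,j}$. If the coweight of
$a$ is not $3$ modulo $4$, then $\iota z\cdot a=\iota(z\bar a)$. Otherwise
$a=\iota z'$ for some $z'\in B_{s',4j'}$, and
\begin{equation}\label{eq:linking}
\iota z'\cdot\iota z=\frac{\Phi(z')\,\Phi(z)}{9^j-1}\;\iota\gamma_{s+s',\,j+j'}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) holds because $\iota$ is a module map. For the value of $p(\iota z)$, apply
Lemma \ref{lem:3x3} to $\ko^h\to T\to\Sigma\ko_{C_2}$ and the elements
$(\Phi z/q_j)\rho^{-s}t^j$ and $z$. If the coweight of $a$ is not $3$ modulo $4$, then
the product can be computed in $L^h$ by Proposition \ref{prop:I}.

For $X=\ko$ and $X=L$, the homotopy of $X_{C_2}[\rho^{-1}]$ vanishes below coweight
$-1$. Hence
\[
EC_{2+}\wedge X^h\simeq EC_{2+}\wedge X_{C_2}\to X_{C_2}
\]
is an isomorphism in coweights at most $-3$. We may therefore regard $\iota z$ as an
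element of the $L^h$-module $EC_{2+}\wedge L^h$, on which $a$ acts through its image
in $L^h$. There the product is $\iota(z'\cdot p(\iota z))$. The map $\partial$
factors through the boundary map of
$EC_{2+}\wedge\ko^h\to\ko^h\to\ko^h[\rho^{-1}]$, which is $B$-linear. So $z'$ acts on
$p(\iota z)$ through $\Phi(z')$.
\end{proof}

\begin{corollary}\label{cor:square}
Let $n\geq1$ and $j=-2^{\phi(4n)-3}$. Then $\iota(e_{4n}t^j)$ is an element of
$\pi_{*,*}L_{C_2}$ that restricts to a generator of $\pi_{4n-1}L^\tp$, and its square
is non-zero.
\end{corollary}

\begin{proof}
Both $q_j$ and $\Phi(e_{4n})$ have valuation $\phi(4n)$. By \eqref{eq:linking}, the
square is a unit times $2^{\phi(4n)}\iota\gamma_{8n,2j}$. The order of
$\iota\gamma_{8n,2j}$ is $2^{\phi(4n)+1}$ because $\phi(8n)=4n>\phi(4n)$.
\end{proof}

\subsection{Generators}
By Lemma \ref{lem:theta}, the ring $K$ is the direct sum of the groups
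$V\{\mu y,\mu^2y\}$, the groups $\Z\{\h t^m,ut^m\}$, and one copy of $\Z$ in each
degree $(s,0)$. These last groups are generated by the $\rho^k$ with $k\geq0$ and by
\begin{equation}\label{eq:K0}
\eta x^i,\ \ \eta^2x^i,\ \ \eta^3x^i,\ \ \eta^4x^i,\ \ \rho^3x^{i+1},\ \
\rho^2x^{i+1},\ \ \rho x^{i+1},\ \ \rho\eta x^{i+1}\qquad(i\geq0).
\end{equation}
Let $u_k=\tr(1)$ in degree $(0,2k)$, for any integer $k$. Then $u_{2m}$ lifts
$\h t^m$, and $u_{2m+1}$ lifts $ut^m$. It remains to lift $\mu y$, $\rho x^i$, and
$\eta x^i$. Neither $t$ nor $x$ lifts to $L_{C_2}$, but $t$ lifts modulo $\rho^4$ and
$x$ lifts modulo $4$.

Recall that $L_{C_2}/\rho^n=F(S(n\sigma)_+,L_{C_2})$ is a commutative ring spectrum.
Let
\[
\partial_\rho:\pi_{s,c}(L_{C_2}/\rho^2)\to\pi_{s+1,c-1}L_{C_2}
\]
be the boundary map. Complex multiplication trivializes $2\sigma$ over $S(2\sigma)$.
This gives an element $\chi\in\pi_{0,2}(S_{C_2}/\rho^2)$ that reduces to $1$ modulo
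$\rho$. Put $\mu=\partial_\rho\chi$. Then $2\mu=0$, since
$\pi_{1,1}S_{C_2}=(\Z/2)^3$ by the tom Dieck splitting. Also $\rho\mu=\tr(1)$, which
is non-zero in $B$ by \eqref{eq:rho}. So the image of $\mu$ in $B$ is one of the two
choices for the generator of that name, and we make this choice. Since $\mu$ comes
from the sphere, $\res\mu=\eta$ in $\pi_1L^\tp$.

\begin{lemma}\label{lem:james}
For every integer $m$, there is a lift $\mu_{t^m}\in\pi_{*,*}L_{C_2}$ of $\mu t^m$,
equal to $\mu$ when $m=0$, such that
\[
\rho\mu_{t^m}=\tr(1),\qquad \res\mu_{t^m}=\eta,\qquad
\mu_{t^m}\mu_{t^n}=\mu\mu_{t^{m+n}},\qquad 2\mu_{t^m}=0.
\]
\end{lemma}

\begin{proof}
Since $\theta t=(0,8)t=\rho^4e$, the element $t$ lifts to
$\hat t\in\pi_{0,4}(L_{C_2}/\rho^4)$. Its reduction modulo $\rho$ is $1$ or
$1+\iota\eta$. After multiplying by $1+\iota\mu$ if necessary, it is $1$. In
particular, $\hat t$ is a unit. Define $\mu_{t^m}=\partial_\rho(\hat t^m\chi)$. The
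first formula holds because $\hat t^m\chi$ reduces to $1$ modulo $\rho$.

The cofiber sequence
\[
\Sigma^{-2\sigma}L_{C_2}/\rho^2\to L_{C_2}/\rho^4\to L_{C_2}/\rho^2
\]
consists of $L_{C_2}/\rho^4$-modules. The actions on the outer terms come from two
complementary inclusions $S(2\sigma)\subset S(4\sigma)$, which are equivariantly
homotopic. So the connecting map, which is $\partial_\rho$ followed by reduction,
commutes with $\hat t$. Hence $\mu_{t^n}$ reduces to $\hat t^n\mu$ modulo $\rho^2$.
This gives the second formula, and it gives the third because
\[
\mu_{t^m}\mu_{t^n}=\partial_\rho(\hat t^m\chi\cdot\hat t^n\mu)=\mu_{t^{m+n}}\,\mu.
\]

Since $2\mu=0$, the element $2\chi$ is the reduction of an element of
$\pi_{0,2}L_{C_2}=\Z\{u_1\}$. By restriction, that element is $u_1$. The class
underlying $\hat t$ in the $L^\tp$-cohomology of $S^1=S(2\sigma)$ extends over $S^3$,
so it equals $1$. Therefore $2\hat t^m\chi=\hat t^m\tr(1)$ is the reduction of
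$u_{2m+1}$, and its boundary is zero.
\end{proof}

We now work modulo $4$. Let $\partial_4$ be the boundary map of $L_{C_2}/4$, and let
$\delta$ be $\partial_4$ followed by reduction. Suppose that
$\xi\in\pi_{*,*}(L^h/4)$ maps under $p$ to the reduction of $z\in B$, and that $B$ is
torsion free in the degree of $z$. Then
\begin{equation}\label{eq:bockstein}
\partial_4\xi=\pm\iota\left(\tfrac14\theta z\right).
\end{equation}
Lemma \ref{lem:3x3} gives this formula for one such $\xi$. Changing $\xi$ changes
$\partial_4\xi$ by $\iota$ of a torsion element in the degree of $z$, so it holds for
all of them. In odd coweights, \eqref{eq:bockstein} also applies to $L_{C_2}$ by
Proposition \ref{prop:I}.

The Moore spectrum $S/4$ has a homotopy associative unital multiplication, which we
fix. It also has a multiplication for which $\delta$ is a derivation. Any two unital
multiplications differ by a map that factors through the top cell of
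$S/4\wedge S/4$, and $\pi_2(S/4)=(\Z/2)^2$. For these facts, see \cite{Oka}.
Consequently, if $\partial_4\xi$ is divisible by $2$, then multiplication by $\xi$ is
the same for all multiplications, including the opposite one. So such an element
$\xi$ of even stem and coweight is central, and $\delta$ satisfies the Leibniz rule
on products with $\xi$.

Since $\theta x=40\h x$, the element $x$ lifts to $\hat x\in\pi_{8,0}(L_{C_2}/4)$. By
\eqref{eq:bockstein},
\begin{equation}\label{eq:xhat}
\partial_4(\hat x^i)=\pm\tfrac18q_{2i}\,\h\cdot\iota x^i.
\end{equation}
This is divisible by $2$, so the previous paragraph applies to $\hat x^i$.

\begin{lemma}\label{lem:adams}
There are lifts $\omega_i$, $\eta_i$, and $\mu_y$ of $\rho x^i$, $\eta x^i$, and
$\mu y$, where $y=x^it^m$, whose reductions modulo $4$ are $\rho\hat x^i$,
$\eta\hat x^i$, and $\mu_{t^m}\hat x^i$. They satisfy $2\mu_y=0$ and
$\mu_y\mu_{y'}=\mu\mu_{yy'}$. For $i=0$, they are $\rho$, $\eta$, and $\mu_{t^m}$.
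\end{lemma}

\begin{proof}
Since $\h\rho=\h\eta=0$, Equation \eqref{eq:xhat} shows that $\rho\hat x^i$ and
$\eta\hat x^i$ are reductions of integral elements. The images of these in $B$ agree
with $\rho x^i$ and $\eta x^i$ modulo $4$. Multiplying by scalars congruent to $1$
modulo $4$, we obtain $\omega_i$ and $\eta_i$.

Choose $\tilde\mu_m$ with $\partial_4\tilde\mu_m=\mu_{t^m}$ in the image of the
homotopy of $L_{C_2}/2$. The map $S/2\to S/4$ has order $2$, so $2\tilde\mu_m=0$.
Define $\mu_y=\partial_4(\hat x^i\tilde\mu_m)$. It is killed by $2$. Its reduction is
$\hat x^i\mu_{t^m}+\delta(\hat x^i)\tilde\mu_m$, and the second term vanishes because
$\delta(\hat x^i)$ is divisible by $2$.

Let $y'=x^{i'}t^{m'}$ and $k=i+i'$. Then
\[
\mu_y\mu_{y'}=\partial_4(\hat x^k\tilde\mu_m\mu_{t^{m'}}),\qquad
\mu_{yy'}\,\mu=\partial_4(\hat x^k\tilde\mu_{m+m'}\,\mu).
\]
By Lemma \ref{lem:james}, the elements $\tilde\mu_m\mu_{t^{m'}}$ and
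$\tilde\mu_{m+m'}\mu$ have the same boundary. So they differ by the reduction of some
$a$ in stem $3$, and the two products differ by $\partial_4(\hat x^k)\cdot a$. By
\eqref{eq:xhat}, this is a multiple of
$\h\cdot\iota x^k\cdot a=\tr(\res(\iota x^k)\res a)$. It vanishes because
$p(\res a)$ lies in $\pi_3\ko^\tp=0$.
\end{proof}

\subsection{Restrictions and transfers}
Let $\mu_i^\tp=\res\eta_i$. The homotopy of $L^\tp$ is spanned by $1$, the elements
$\mu_i^\tp$ and $\eta\mu_i^\tp$, and the image of $\iota$. Restriction and transfer
commute with $\iota$ and with multiplication by $\eta$. Therefore the next result
determines all of them.

\begin{proposition}\label{prop:mackey}
Let $y=x^it^m$. Then $\res u_k=2$ and $\res\mu_y=\mu_i^\tp$. For $i>0$, the element
$\res\omega_i$ is the element of order $2$ in $\pi_{8i-1}L^\tp$. The transfers are as
follows.
\begin{center}
\begin{tabular}{l|cccc}
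\hline
coweight & $4m-1$ & $4m$ & $4m+1$ & $4m+2$\\
\hline
$\tr(1)$ & $\kappa(\eta t^m)$ & $u_{2m}$ & $\rho\mu_{t^m}$ & $u_{2m+1}$\\
$\tr(\mu_i^\tp)$ & $\kappa(\eta^2y)$ & $0$ & $\rho\eta\mu_y$ & $\rho\mu\mu_y$\\
\hline
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
The elements $\res\mu_y$ and $\res\eta_i$ have the same reduction modulo $4$, and they
lie in a group of order $4$. So they are equal. For $i>0$, the list \eqref{eq:K0}
shows that $\omega_i$ is not divisible by $\rho$, so $\res\omega_i\neq0$. The element
$\h\omega_i$ lies in $I$, which is spanned by $\rho\cdot\iota(\mu x^i)$ in this
degree. Thus $2\res\omega_i=0$.

We turn to transfers. In coweight $4m$, the transfer of $\mu_i^\tp=\res\mu_y$
vanishes by \eqref{eq:rho}. In coweight $4m+1$, it is $\h\mu_y=\rho\eta\mu_y$. In
coweight $4m+2$, it is $\tr(1)\mu_y=\rho\mu\mu_y$. Lemma \ref{lem:james} gives
$\tr(1)$ in coweight $4m+1$.

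It remains to consider coweight $4m-1$. If $m=0$, then $1$ and $\mu_i^\tp$ are
restrictions from coweight $0$. Their transfers vanish, as do the stated values. If
$m\neq0$, then the description of $K$ shows that they are not restrictions from
coweight $4m$, although their doubles are. So their transfers have order $2$. They lie
in subgroups of $\Z/q_m\{\iota(\eta t^m)\}$ and $\Z/q_m\{\iota(\eta^2y)\}$, whose
elements of order $2$ are the stated values.
\end{proof}

\subsection{Relations}

\begin{proposition}\label{prop:relations}
The relations in Table \ref{tab:relations} hold in $\pi_{*,*}L_{C_2}$.
\end{proposition}

\begin{table}[H]
\caption{Relations in $\pi_{*,*}L_{C_2}$}\label{tab:relations}
\begin{tabular}{llll}
\hline
(A) & $\omega_i\omega_k=\rho\omega_{i+k}$ & $\omega_i\eta_k=\rho\eta_{i+k}$ &
$\eta_i\eta_k=\eta\eta_{i+k}$\\
 & $\h\omega_i=0$ & $\h\eta_i=0$ & $\eta^3\eta_i=\rho^3\omega_{i+1}$\\
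(B) & $\omega_i\mu_y=\rho\mu_{x^iy}$ & $\eta_i\mu_y=\eta\mu_{x^iy}$ & \\
(C) & $2\mu_y=0$ & $\mu_y\mu_{y'}=\mu\mu_{yy'}$ & \\
(D) & $\rho^2\mu_y=\kappa(uy)$ & $\eta^2\mu_y=\kappa(\alpha y)$ &
$\mu^2\mu_y=\kappa(ey)$\\
(E) & $u_ku_l=2u_{k+l}$ & $u_{2m}\eta_i=0$ & $u_{2m+1}\eta_i=\rho\mu\mu_{x^it^m}$\\
 & $u_k\omega_i=0$ & $u_{2m}\mu_y=\rho\eta\mu_{yt^m}$ &
$u_{2m+1}\mu_y=\kappa(\eta^2yt^{m+1})$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
The relations in (A) and (B) hold in $K$. The last one in (A) lies in a degree where
$I$ vanishes. The others hold modulo $4$ by Lemma \ref{lem:adams}, so the difference
of the two sides is an element of $I$ that is divisible by $4$. In coweight $0$, it
vanishes because $K$ is torsion free and $2I=0$. In the degrees of (B), it vanishes
because $2K=2I=0$. Part (C) is in Lemma \ref{lem:adams}.

For (D), let $\tilde\mu$ be the image of $\tilde\mu_0$ in $\pi_{2,2}(\ko^h/4)$. We
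claim that
\begin{equation}\label{eq:three}
\rho^2\tilde\mu=2u,\qquad\eta^2\tilde\mu=2\alpha,\qquad\mu^2\tilde\mu=2e.
\end{equation}
The left sides are killed by $2$, and they lie in $\Z/4\{u\}$, $\Z/4\{\alpha\}$, and
$GW/4\{e\}$. If $\rho^2\tilde\mu$ were zero, then $\rho\tilde\mu$ would be a transfer
from $\pi_1(\ko^\tp/4)$, on which $\partial_4$ vanishes. This contradicts
$\rho\mu\neq0$. The other two products restrict to twice the generator of
$\pi_4(\ko^\tp/4)$, since $\langle\eta^2,\eta,2\rangle$ contains a generator of
$\pi_4\ko^\tp$. This proves the second formula. It also shows that $\mu^2\tilde\mu$ is
$2e$ or $2(-1,1)e$. We use our remaining choice of sign to make it $2e$.

The image of $\tilde\mu_m$ differs from $t^m\tilde\mu$ by the reduction of an element
of $B_{2,4m+2}$, and that group is killed by $\rho^2$, $\eta^2$, and $\mu^2$. Hence the
products of $\hat x^i\tilde\mu_m$ with $\rho^2$, $\eta^2$, and $\mu^2$ map to $2uy$,
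$2\alpha y$, and $2ey$. Now (D) follows from \eqref{eq:bockstein}. The signs do not
matter because $2\kappa=0$.

For (E), use $u_ka=\tr(\res a)$ and Proposition \ref{prop:mackey}. Only $u_k\omega_i$
needs comment. The element $\res\omega_i$ is $\iota$ of an even multiple of a power of
the Bott class, and the transfers in odd coweights of $\ko_{C_2}$ are killed by $2$.
\end{proof}

\subsection{The groups}

Table \ref{tab:groups} lists the homotopy groups of $L_{C_2}$. In each row, the direct
sum is taken over all listed groups, with $y=x^it^m$ and $i\geq0$.

\begin{table}[H]
\caption{The homotopy groups of $L_{C_2}$}\label{tab:groups}
\begin{tabular}{ll}
\hline
coweight & summands\\
\hline
$4m$ & $V\{\iota(\mu y)\}$,\quad $\Z\{u_{2m}\}$,\quad and for $m=0$ one more $\Z$ in
each stem\\
$4m+1$ & $V\{\mu_y,\ \iota(\mu^2y)\}$,\quad $\Z/q_{2i}\{\iota(uy)\}$,\quad
$\Z/8\{\iota(\alpha y)\}$\\
$4m+2$ & $V\{\mu\mu_y\}$,\quad $\Z\{u_{2m+1}\}$,\quad and for $m\leq-2$ all
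$\Z/(2^{\phi(s)},q_{m+1})\{\iota\gamma_{s,m+1}\}$\\
$4j-1$, $j\geq0$ & $GW/(q_n,q_j)$ in stem $4n-1\geq-1$,\quad $\Z/q_j$ in every other
stem\\
$4j-1$, $j<0$ & the kernel of $\Phi$ modulo $q_j$ on the groups of the previous row\\
\hline
\end{tabular}
\end{table}

In the last two rows, the group in stem $s-1$ has generator $\iota(e_st^j)$ before
passing to the kernel, and $GW/(q_n,q_j)$ is the quotient by the single element
$(q_n,q_j)$. If $a\leq b$ are the valuations of $q_n$ and $q_j$ in some order, then
this quotient is $(\Z/2^a)^2$ for $a=b$, and it is $\Z/2^{a-1}\oplus\Z/2^{b+1}$ for
$a<b$. Here $\Z/2^\infty$ means $\Z$.

\begin{proof}[Proof of Theorem \ref{thm:equivariant}]
Lift the list \eqref{eq:K0} by $\eta_i$, $\eta\eta_i$, $\eta^2\eta_i$, $\eta^3\eta_i$,
$\rho^2\omega_{i+1}$, $\rho\omega_{i+1}$, $\omega_{i+1}$, and $\rho\eta_{i+1}$.
Together with the $\rho^k$, the $u_k$, and the groups $V\{\mu_y,\mu\mu_y\}$, these span
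a subgroup that maps isomorphically onto $K$, because $2\mu_y=0$. It is a complement to
$I$. Now Lemma \ref{lem:theta} and Proposition \ref{prop:I} give
Table \ref{tab:groups}.

Proposition \ref{prop:iota-products} gives every product with a factor in $I$. The
elements $\omega_i$, $\eta_i$, $\mu_y$, and $u_k$ commute with each other. Using
$\rho\eta=2-\h$, the relations in (A) reduce any monomial in the $\omega_i$ and
$\eta_i$ to an element of the complement. A monomial involving some $u_k$ is shortened
by (E). A monomial involving some $\mu_y$ but no $u_k$ is reduced to
$\rho^a\eta^b\mu^c\mu_{y'}$ by (B) and (C). This lies in the complement if
$a,b,c\leq1$, and otherwise (D) gives it a factor in $I$. So all products are
determined.
\end{proof}

\section{The $\R$-motivic rings}\label{sec:motivic}

\subsection{The homotopy ring of $L$}

\begin{proof}[Proof of Theorem \ref{thm:motivic}]
Compare the sequence
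\[
0\to\iota(R/\theta R)\to\pi_{*,*}L\to K\cap R\to0
\]
with \eqref{eq:borel}. By Proposition \ref{prop:ko}(3), the map
$\pi_{*,*}L\to\pi_{*,*}L^h$ is injective except possibly in degrees $(s,4j-1)$ with
$s\geq8j$. It is bijective in the degrees of $u_k$ for $k\geq0$ and of $\mu_y$ for
$y\in R$. So these elements lift uniquely to $L$.

The relations in the theorem, and the relation $2\mu_y=0$, are cases of
Table \ref{tab:relations}. Those in coweight $4j-1$ are the formulas for
$\mu^2\mu_y$ and $u_{2m+1}\mu_y$, and their stems are less than $8j$. Hence all of
them hold in $\pi_{*,*}L$. The additive splitting and the sufficiency of the relations
follow as in the proof of Theorem \ref{thm:equivariant}.
\end{proof}

In particular, for $j\geq0$ the group $\pi_{s,4j-1}L$ is $GW/(q_n,q_j)$ if $s=4n-1$
with $0\leq n\leq2j$, and it is $\Z/q_j$ otherwise.

\begin{remark}
Every hidden extension can now be read from Theorem \ref{thm:motivic}. For example,
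$\h\mu^3=(8,0)\iota e=(0,8)\iota e$ is the extension from $(\tau h_1)^3$ to
$\iota\tau^4\rho^2h_1^6$ in \cite[Section 5.6]{BIK}.

There are also extensions that are not in the table given there. In
$\pi_{7,3}L=GW/(80,8)$, we have
\[
\h^4\cdot\iota\beta=(\rho\eta)^3\cdot\iota\beta\neq0.
\]
This is a hidden $\h$ extension on $8\iota v_1^4$, and it gives $\iota\beta$ order
$32$. The same happens for $\iota(\beta^it^m)$ whenever $i>0$. The non-zero product
$u_1\mu=4\iota(\eta^2t)$ is an example that is not an extension by $\rho$, $\h$, or
$\eta$.
\end{remark}

\subsection{The $K(1)$-local sphere}
Let $S_{K(1)}$ be the localization of the $\R$-motivic sphere at $KGL/2$. By
\cite[Theorem A]{BOQ}, it is the fiber of $\theta$ on the $(2,\eta)$-completion of
periodic Hermitian $K$-theory $\KO$. Put $R'=R[\beta^{-1}]$.

\begin{theorem}\label{thm:local}
The ring $\pi_{*,*}S_{K(1)}$ is an additively split extension of the kernel of
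$\theta$ on $R'$ by $\iota(R'/\theta R')$. It is generated by this ideal, by
$\omega_i$ and $\eta_i$ for $i\leq0$, by $u_k$ for $k\geq0$, and by $\mu_y$ for
$y=\beta^it^m$ with $i$ arbitrary and $m\geq0$. All products are determined by the
rule $\iota z\cdot a=\iota(z\cdot p(a))$ and the relations of
Table \ref{tab:relations} among these elements.
\end{theorem}

\begin{proof}
Before completion, $\KO=\ko[\beta^{-1}]$. By Proposition \ref{prop:ko}, the ring $R'$
is finitely generated in each degree and has no non-zero infinitely $\eta$-divisible
elements. So it is the homotopy of the $(2,\eta)$-completion of $\KO$.

Let $J$ be the fiber of $\theta$ on $\ko^h[x^{-1}]$. The element $\hat x$ is a unit in
$\pi_{*,*}(J/4)$ by the five lemma, and \eqref{eq:xhat} holds for all integers $i$.
Therefore the proofs of Lemma \ref{lem:adams} and of Propositions \ref{prop:mackey}
and \ref{prop:relations} apply to $J$ with $i$ arbitrary. (This recovers the ring of
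\cite{Bal}.) Proposition \ref{prop:ko}(3) describes $R'$ inside $B[x^{-1}]$ if $i$ and
$j$ are allowed to be negative. Now argue as in the proof of
Theorem \ref{thm:motivic}, with $J$ in place of $L^h$.
\end{proof}

\section{The effective spectral sequence for $L_{C_2}$}\label{sec:effective}

\subsection{Differentials in a fiber}
Part (2) of the next lemma is a form of the geometric boundary theorem. Write $[a]$
for the class in $E_1$ of an element $a\in\pi_{*,*}X_n$.

\begin{lemma}\label{lem:tower}
Let $\cdots\to X_1\to X_0$ be a tower with $\lim_n\pi_{*,*}X_n=0$ whose spectral
sequence has no differentials after $d_1$.
\begin{enumerate}
\item Suppose that $a\in\pi_{*,*}X_n$ maps to zero in $X_0$. Then it maps to zero in
$X_{n-1}$. If also $[a]=0$, then $a=0$.
\item Let $\theta$ be a self-map of the tower, with fiber $Y$. Let $a\in\pi_{*,*}X_n$
satisfy $\theta[a]=0$. If $\theta a$ and $b\in\pi_{*,*}X_{n+r}$ have the same image in
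$X_0$, where $r\geq1$, then a lift of $[a]$ to $E_1(Y)$ survives to $E_r$ and has
$d_r$ equal to $\pm\iota[b]$. If $\theta a$ maps to zero in $X_0$, then $[a]$ lifts to
a permanent cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ denote the maps in the tower. In (1), the class $[a]$ is a boundary on some
page, so it is a $d_1$ boundary. Thus $a=a_0+f(a')$, where $f(a_0)=0$ and $a'$ also
maps to zero in $X_0$. Repeating, we get a compatible sequence $f(a),f(a'),\ldots$,
which must vanish. If $[a]=0$, then $a=f(a')$, and this is zero by what we just
proved.

In (2), part (1) shows that $\theta a$ equals the image of $b$ in $X_n$. Apply
Lemma \ref{lem:3x3} to $X_{n+r}\to X_n\to X_n/X_{n+r}$. In the last case, part (1)
gives $\theta a=0$, so $a$ lifts to $Y_n$.
\end{proof}

\subsection{The effective filtration on $\ko_{C_2}$}
Let $X_n=(f_n\ko)_{C_2}$. Kong \cite{Kong} proves that this tower converges to
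$\ko_{C_2}$, computes $d_1$, and shows that there are no further differentials. The
same holds for the motivic tower \cite[Theorems 2.7 and 4.3]{BIK}. So
Lemma \ref{lem:tower} applies to both. The conclusion of part (1) persists after
inverting $t$ and $\rho$.

Write $E=E_1(\ko_{C_2})$ and $P=E_1(\ko)$. Recall from \cite{ARO} that $P$ is a sum of
copies of $\F_2[\tau,\rho]$ on generators $h_1^kv_1^{2n}$ with $k>0$, and of
$\Z[\tau^2,\rho]/2\rho$ on generators $v_1^{2n}$. Each generator has filtration equal
to its weight. Lemma \ref{lem:MV} gives
\[
E=P\oplus\operatorname{im}\partial\oplus F,
\]
where $F$ is free on the transfers $2\tau^{-2k}v_1^{2n}$ with $k>0$. The last two
summands are $\rho$-torsion. By \cite[Lemma 4.10]{BIK} and naturality, $\theta$ is zero
on the torsion of $E$, and it is multiplication by $q_n$ on the copies of $\Z$ in stem
$4n$. These copies have filtration $2n$ and even coweight. In particular, all $d_1$
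boundaries are torsion.

\begin{lemma}\label{lem:filtration}
The effective filtration on $\pi_{*,*}\ko_{C_2}$ has the following properties.
\begin{enumerate}
\item Let $z\neq0$ be real of degree $(s,4j)$, and let $m=v(\Phi z)$. Then $z$ has
filtration $m$ if $m\geq s-4j$, and it has filtration $m-1$ otherwise.
\item An element of stem $4n$ with non-zero rank is detected in filtration $2n$ by a
class of infinite order. The only exceptions are the unit multiples of $x^it^j$ with
$0\leq j<i$, which are detected by one class of order $2$ in filtration $4i-1$.
\item If $2^m\gamma_{s,j}$ is non-zero, then it has filtration $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a gluing principle. Suppose that $z$ has even coweight, and that its
images lift to $z_1$ in $X_n[t^{-1}]$ and to $z_2$ in $X_n[\rho^{-1}]$. By
Lemma \ref{lem:tower}(1), these agree in $X_{n-1}[t^{-1},\rho^{-1}]$. Since $z$ is
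determined by its image in $B$, Lemma \ref{lem:MV} shows that $z$ has filtration at
least $n-1$. If $[z_1]$ and $[z_2]$ agree in $P[t^{-1},\rho^{-1}]$, then the same
argument gives filtration at least $n$.

(1) By Proposition \ref{prop:ko}(4) and gluing, the filtration is $m$ or $m-1$. If
$m\geq s-4j$, then $z$ lies in $R$, and the filtration is $m$. Conversely, suppose that
$z$ lifts to $X_m$. The class of the lift is non-zero after inverting $\rho$, so it has
a non-zero component in $P$. But $P$ vanishes in filtration $m$ and weights greater
than $m$. Thus $s-4j\leq m$.

(2) Rank vanishes above filtration $2n$. In filtration $2n$, it is the coefficient of
$v_1^{2n}$ modulo torsion, up to a unit. So we must decide when the whole group
$\pi_{4n,c}$, with $c$ even, has filtration at least $2n$. It is generated by
transfers, real elements, and elements of the forms $\alpha y$, $ey$, and $x^it^j$ with
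$j\geq0$. Transfers have filtration at least $2n$, and so do real elements by (1). For
$\alpha y$ and $ey$, we glue in filtration $2n$, with $[z_1]$ killed by $\rho$ and with
$[z_2]=0$. If $j\geq i$, then $x^it^j$ lies in $R$ and has filtration $4i$. If $j<i$,
then gluing gives filtration at least $4i-1$. It is not $4i$, because the rank is odd
and the copy of $\Z$ in this degree lies in $F$. The non-unit multiples of $x^it^j$ are
sums of transfers and real elements.

(3) Here $j<0$ and $m<\phi(s)$. The element lifts to $X_m$ with class $\partial\zeta$,
where $\zeta=\rho^{m-s}h_1^m\tau^{4j}$. Suppose that $\partial\zeta=d_1\xi$. Then $\xi$
has no component in $P$, since $j<0$. A component in $F$ would require $s=4n$ and
$m=2n+1\geq\phi(s)$. So $\xi=\partial\xi'$, and $\zeta\pm d_1\xi'$ is the image of some
$\xi''\in P[t^{-1}]$. This $\xi''$ is a cycle, because $\rho$ acts injectively on the
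torsion of $P$. It therefore detects an element of $B_{s,4j}$ on which $\Phi$ has
valuation $m$. This contradicts $m<\phi(s)$.
\end{proof}

\subsection{Differentials for $L_{C_2}$}
There is a short exact sequence of complexes
\begin{equation}\label{eq:E1}
0\to\iota(E/\theta E)\to E_1(L_{C_2})\to\ker\theta\to0.
\end{equation}
The subgroup $\theta E$ is torsion free and consists of cycles, so it contains no
non-zero boundaries. Hence the homology of the left term is
$\iota(E_\infty(\ko_{C_2})/\theta E)$.

The homology of the right term maps onto the kernel of $\theta$ on
$E_\infty(\ko_{C_2})$. The kernel of this map has one class $d_1g$ for each generator
$g$ of a copy of $\Z$ in $E$, of degree $(4n,c)$ with $n>0$, that is not congruent to a
cycle modulo torsion. Comparing ranks by Lemma \ref{lem:filtration}(2), this happens in
exactly two cases:
\begin{itemize}
\item $c\geq2n$, and either $n$ is odd or $c\equiv2\bmod4$;
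\item $c<0$, $c\equiv0\bmod4$, and $n$ is odd.
\end{itemize}

\begin{theorem}\label{thm:effective}
The $C_2$-effective spectral sequence for $L_{C_2}$ converges strongly. Apart from the
$d_1$ differentials within the two outer terms of \eqref{eq:E1}, its non-zero
differentials are exactly those generated by Table \ref{tab:effective}.
\end{theorem}

\begin{table}[H]
\caption{Effective differentials for $L_{C_2}$. Each class is named by an element of
$\pi_{*,*}\ko_{C_2}$ that it detects.}\label{tab:effective}
\begin{tabular}{llll}
\hline
source & range & target & length\\
\hline
$x^it^j$ & $0\leq j<i$ & $\iota(\frac12q_{2i}\h x^it^j)$ & $1$\\
$t^j$ & $j>0$ & $\iota(\frac12q_j\rho\eta t^j)$ & $v(j)+3$\\
real $z$ in degree $(s,4j)$, $j>0$ & $0<s-4j-v(\Phi z)\leq v(j)+3$ & $\iota(q_jz)$ &
$v(j)+4$\\
real $z$ in degree $(s,4j)$, $j>0$ & otherwise & $\iota(q_jz)$ & $v(j)+3$\\
$2^m\gamma_{s,j}$, $j<0$ & $m+v(j)+3<\phi(s)$ & $\iota(2^mq_j\gamma_{s,j})$ &
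$v(j)+3$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
The tower is the fiber of a map of convergent towers, and its $E_1$-page is finitely
generated over $\Z$ in each degree. This gives strong convergence.

The homology of the left term of \eqref{eq:E1} consists of permanent cycles by
naturality. Each $d_1g$ is the class of an element that maps to zero in $X_0$, so it
lifts to a permanent cycle by Lemma \ref{lem:tower}(2). The same holds for any class
that detects an element killed by $\theta$. By Lemmas \ref{lem:theta} and
\ref{lem:filtration}, these classes and the sources in the table generate the homology
of the right term.

For each source $z$, Lemma \ref{lem:tower}(2) gives a differential whose target is
$\iota$ of the class that detects $\theta z$. Lemma \ref{lem:filtration} gives its
length. In the first row,
$\theta z=\frac12q_{2i}\h z+\frac12q_j\rho\eta z$, and the second term has higher
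filtration. The transfer $\h z$ is detected by a generator of $F$, so the target has
order $2$ modulo $\theta E$. In the other rows, the targets are non-zero torsion
classes, so they remain non-zero modulo $\theta E$. No two targets have the same degree
and filtration. By induction on the page, each of these differentials is non-zero, and
there are no others.
\end{proof}

\begin{remark}
The second and fourth rows contain the $\R$-motivic differentials of
\cite[Section 5.5]{BIK}. The other three rows are purely equivariant. The third row
kills the image of the $\eta$-periodic part of $\pi_{s,4j-1}L$ when $s$ is large and
$j>0$.
\end{remark}

\section{The Adams spectral sequence for $L$}\label{sec:adams}

The mod $2$ cohomology of $\ko$ is $A/\!/A(1)$ \cite{ARO}. Its $\R$-motivic Adams
spectral sequence converges \cite{HKO} and has no differentials after $d_1$. We recall
its $E_2$-page from \cite{Hill,GHIR}. The generators of $R$ are detected in the
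filtrations shown in Table \ref{tab:ko}, and $\h$ is detected by $h_0$. A real element
$z$ is detected in filtration $v(\Phi z)$, by a class that supports infinitely many
multiplications by $\rho h_1$. Call a class \emph{basic} if it is the monomial that
detects one of $y$, $ey$, $uy$, or $\alpha y$ with $y\in R$. In the torsion free
degrees of $R$, the $E_2$-page has a basis consisting of the classes that detect real
elements and the classes $h_0^kg$ with $g$ basic.

\begin{theorem}\label{thm:adams}
The Adams $E_2$-page for $L$ is additively $E_2(\ko)\oplus\iota E_2(\ko)$. In stem
$4n$ put $a=v(n)+3$, and in coweight $4j$ put $b=v(j)+3$, with $v(0)=\infty$. The
non-zero differentials are exactly those generated by the following.
\begin{enumerate}
\item $d_b(z)=\iota(\rho h_1)^bz$, if $z$ detects a real element of coweight $4j>0$.
\item $d_a(h_0^kg)=\iota h_0^{k+a}g$, if $g$ is basic of stem $4n>0$. Here $k\geq0$ in
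coweights congruent to $2$ modulo $4$, and $k\geq1$ in coweights divisible by $4$.
\item If $g$ is basic of degree $(4n,4j)$ with $j>0$, then
\[
d_{\min(a,b)}(g)=
\begin{cases}
\iota h_0^ag & a<b,\\
\iota\bigl(h_0^a+(\rho h_1)^a\bigr)g & a=b,\\
\iota(\rho h_1)^bg & a>b.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The unique non-zero map $\ko\to H\F_2$ is fixed by $\psi^3$ and is injective in
homology. So $\theta$ is zero in homology, and hence on the $E_1$-page of the canonical
Adams tower. We obtain a short exact sequence of complexes
\[
0\to\iota E_1(\ko)\to E_1(L)\to E_1(\ko)\to0,
\]
and Lemma \ref{lem:tower}(2) applies to every class of $E_2(\ko)$.

Classes that detect elements killed by $\theta$ lift to permanent cycles. By
Lemma \ref{lem:theta}, the remaining basis elements are the stated sources. The same
lemma gives their targets, since $2^b$ acts as $(\rho\eta)^b$ on real elements, and
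since $(q_n,q_j)$ is an odd multiple of $\h^a$ plus an odd multiple of $(\rho\eta)^b$.
All lengths are at least $3$, which gives the $E_2$-page. The classes in
$\iota E_2(\ko)$ are permanent cycles, and the targets are linearly independent. So
these differentials are non-zero, and there are no others.
\end{proof}

\end{document}
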